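\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}

\title{Consistency of Bayes Rules in Information\\ Using Tempered Likelihoods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We answer a question of Barron (1987): if a prior charges every Kullback--Leibler neighbourhood of the true density, must the Bayes density estimator converge to it in information? In general it need not, in expectation, in probability or almost surely. Its risk does tend to zero whenever the negative parts of the log-likelihood ratios are uniformly integrable, and among moment conditions this one is exact. No entropy or testing condition is involved. The proof compares the likelihood with a tempered version whose effective sample size is slightly below $n$. For bounded likelihood ratios it shows that the risk at each sample size is at most a multiple of the \emph{square root} of the average risk so far. We prove that the square root cannot be removed, and that almost sure convergence can fail even in this case.
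\end{abstract}

\section{Introduction}

This paper concerns the frequentist risk of the \emph{Bayes density estimator} when the only quantitative assumption on the prior is that it gives mass to neighbourhoods of the truth. Let $X_1,X_2,\dots$ be i.i.d.\ with density $p_0$, and let $\Pi$ be a prior on a family of densities $(p_\theta:\theta\in\Theta)$. The estimator is the posterior mean, or predictive density,
\begin{equation}\label{eq:bayes}
\hat p_n(x)=\frac{\int p_\theta(x)\prod_{i=1}^np_\theta(X_i)\,d\Pi(\theta)}{\int\prod_{i=1}^np_\theta(X_i)\,d\Pi(\theta)} .
\end{equation}
Write $K$ for the Kullback--Leibler (KL) divergence and
\[
R_n=E_0K(p_0,\hat p_n),\qquad D_n=R_0+\dots+R_{n-1},\qquad B(\eps)=\{\theta:K(p_0,p_\theta)\le\eps^2\}.
\]
We call $R_n$ the \emph{individual} risk and $D_n$ the \emph{cumulative} risk. The density $p_0$ is in the \emph{KL support} of $\Pi$ if $\Pi(B(\eps))>0$ for all $\eps>0$.

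\citet{B87} observed that the KL support condition implies $D_n/n\to0$. In the collection \emph{Open Problems in Communication and Computation} he asked whether it implies $R_n\to0$, and whether $K(p_0,\hat p_n)\to0$ almost surely. The quantitative form of his observation is
\begin{equation}\label{eq:cesaro}
D_n\le n\eps^2-\log\Pi(B(\eps)),\qquad\eps>0 .
\end{equation}
It underlies much of the information-theoretic approach to density estimation \citep{B99,YB99}. The task of turning such cumulative bounds into bounds on the individual risk was posed as an open problem by \citet{GK11}. We know of no published answer to Barron's questions.

The existing results either add an assumption or change the estimator. The theorem of \citet{S65} gives consistency in the weak topology. Hellinger consistency of the posterior, and hence of its mean, is known under entropy or summability conditions on the prior \citep{BSW99,GGV00,W04}; see \citet[Chapters 6 and 8]{GV17}. \citet{BSW99} show that without such conditions the posterior can be inconsistent, but this does not decide the behaviour of its mean. Under prior mass alone, one can use the average of $\hat p_0,\dots,\hat p_{n-1}$, whose risk is at most $D_n/n$. One can also raise the likelihood to a power $\alpha<1$ \citep{WH01,Z06,BPY19}. The second device is now common for priors whose entropy is hard to control, such as heavy-tailed series and neural network priors \citep{AC24,CE25,ACE26,NWA26}.

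Our starting point is the analysis of fractional posteriors by \citet{LTCR23}. They let $\alpha=\alpha_n$ vary with $n$ and interpret $n\alpha_n$ as an \emph{effective sample size}. When a KL-type neighbourhood of radius $\eps$ has prior mass $e^{-n\alpha\eps^2}$, their Theorem 4.1 gives the squared $L^1$ contraction rate $\eps^2/(1-\alpha)$. This bound is void at $\alpha=1$. We use tempering inside the proof only, with $\alpha_n\to1$, to obtain information about the untempered rule.

The mechanism is easiest to see in the Gaussian white noise model. Suppose that the prior is carried by the $L^2$-ball of radius $\rho$ about the true signal $f_0$, and let $\hat f$ be the ordinary posterior mean. The marginal likelihood is small only if the prior mass is small, whereas the normalised fractional likelihood has expectation one. Comparing the two by Jensen's inequality gives, for every $\alpha<1$,
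\begin{equation}\label{eq:intro}
E_0\|\hat f-f_0\|_2^2\le\frac{D_n}{n(1-\alpha)}+\frac{(1-\alpha)\rho^2}{2};
\end{equation}
see Proposition \ref{prop:gwn}. The first term has the form familiar from fractional posteriors. The second is the cost of the $n(1-\alpha)$ observations that tempering gives up. Balancing them bounds the risk by $\rho\sqrt{2D_n/n}$. In density estimation the second term depends on how small the model densities can be relative to $p_0$, and this turns out to decide Barron's problem. Our results are as follows.
\begin{enumerate}
\item If the functions $\log_+(p_0/p_\theta)$ are uniformly integrable under $P_0$, the KL support condition implies $R_n\to0$. If they are only uniformly tight, it implies convergence in Hellinger distance.
\item Without such a condition both of Barron's questions have a negative answer, even for densities bounded by $2$. Almost sure convergence can fail for densities with values in $[1/2,3/2]$. Within the class of moment conditions on $p_0/p_\theta$, those in item 1 are necessary and sufficient.
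\item If $p_0/p_\theta$ is bounded, then $R_{n-1}\lesssim\sqrt{D_n/n}$. A prior mass rate $\eps_n$ therefore gives individual risk $O(\eps_n)$, compared with average risk $O(\eps_n^2)$. There are priors for which the order $\eps_n$ is attained infinitely often.
\end{enumerate}

Several ingredients come from elsewhere. Comparing free energies at nearby temperatures and then integrating by parts is a standard argument for spin glasses \citep[e.g.][]{AC98}. In place of integration by parts we use the leave-one-out identity behind conditional predictive ordinates \citep{GD94}. The idea of placing prior mass on many oscillating densities is due to \citet{BSW99}. Our counterexamples choose the number of such densities so that the posterior is about to condense on one of them, as in the random energy model of \citet{D81}. They are designed to be extremal, and are not priors that one would use in practice.

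\medskip
\noindent\textbf{Outline.} Section \ref{sec:upper} states a general inequality for the individual risk, derives consistency and rates from it, and gives examples. Section \ref{sec:counter} contains the counterexamples and the exact moment conditions. Section \ref{sec:lower} shows that the rates cannot be improved. The proofs are in Appendix \ref{app:main}, and auxiliary lemmas are in Appendix \ref{app:anc}.

\medskip
\noindent\textbf{Framework and notation.} All densities are relative to a $\sigma$-finite measure $\mu$, and $(\theta,x)\mapsto p_\theta(x)$ is jointly measurable. We write $P_0g=\int gp_0\,d\mu$, and use $P_0$ and $E_0$ also for probability and expectation over the sample. We set $K(p,q)=\int p\log(p/q)\,d\mu$ and $h^2(p,q)=\int(\sqrt p-\sqrt q)^2d\mu$, so that $\frac14\|p-q\|_1^2\le h^2(p,q)\le K(p,q)$. On $\{p_0>0\}$ let $r_\theta=p_\theta/p_0$, and note that $P_0r_\theta\le1$. The marginal likelihood ratio is
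\[
Z_n=\int\prod_{i=1}^nr_\theta(X_i)\,d\Pi(\theta).
\]
Since $Z_{n+1}/Z_n=(\hat p_n/p_0)(X_{n+1})$, we have $D_n=-E_0\log Z_n$. Brackets $\av{\cdot}_n$ denote integration in $\theta$ against the posterior given $X_1,\dots,X_n$. Suprema over $\theta$ are over a set of prior probability one. The non-asymptotic statements hold for each prior separately, so in them $\Pi$ may depend on $n$.

\section{Risk Bounds for the Bayes Density Estimator}\label{sec:upper}

\subsection{A General Inequality}

For density estimation it is convenient to temper by an arithmetic mean instead of a geometric one. For $\alpha\in(0,1)$ consider
\begin{equation}\label{eq:temper}
\prod_{i=1}^n\big\{\alpha\,r_\theta(X_i)+1-\alpha\big\}.
\end{equation}
This is the average likelihood ratio of a random subsample that keeps each observation with probability $\alpha$, so its effective sample size is $n\alpha$. Like the fractional likelihood ratio, it has expectation at most one. It depends on $p_0$, which does no harm because it appears only in the proof. We parametrise it by $\tau=(1-\alpha)/\alpha$.

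\begin{theorem}[Individual risk from cumulative risk]\label{thm:main}
Let $\Pi$ be any prior with $D_n<\infty$. For every $\tau>0$,
\begin{align}
E_0K(p_0,\hat p_{n-1})&\le\frac{D_n}{n\tau}+E_0\Av{P_0\log\Big(1+\tau\frac{p_0}{p_\theta}\Big)}_{n-1},\label{eq:KL}\\
E_0h^2(p_0,\hat p_{n-1})&\le\frac{D_n}{n\tau}+3\,E_0\Av{P_0\frac{\tau p_0}{\tau p_0+p_\theta}}_{n-1}.\label{eq:H}
\end{align}
\end{theorem}

These are the analogues of \eqref{eq:intro}. The first term is controlled by prior mass through \eqref{eq:cesaro}. The second can be bounded by its supremum over $\theta$, which involves one density at a time. The size of the model plays no role.

\subsection{Consistency and Rates}

\begin{corollary}[Consistency]\label{cor:cons}
Let $p_0$ be in the KL support of $\Pi$.
\begin{itemize}
\item[(i)] If $\sup_\theta P_0(p_0>Tp_\theta)\to0$ as $T\to\infty$, then $E_0h^2(p_0,\hat p_n)\to0$.
\item[(ii)] If $\sup_\theta P_0\big[\log(p_0/p_\theta)1\{p_0>Tp_\theta\}\big]\to0$ as $T\to\infty$, then $R_n\to0$.
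\end{itemize}
\end{corollary}

Neither condition restricts how rough or how large the densities are. Under either of them the posterior itself may be inconsistent; see Remark \ref{rem:post}.

\begin{corollary}[Rates]\label{cor:rate}
Suppose that $\sup_\theta P_0(p_0/p_\theta)^s\le V$ for some $s\in(0,1]$. Then
\[
R_{n-1}\le\Big(1+\frac Vs\Big)\Big(\frac{D_n}{n}\Big)^{s/(1+s)} .
\]
In particular, if $\Pi(B(\eps_n))\ge e^{-Cn\eps_n^2}$, then $R_{n-1}\lesssim\eps_n^{2s/(1+s)}$.
\end{corollary}

The case $s=1$ covers all models in which $p_0/p_\theta$ is bounded. The same argument applies to fractional posteriors. Let $\hat p_{n,\alpha}$ be defined by \eqref{eq:bayes} with the likelihood raised to the power $\alpha$.

\begin{corollary}[Fractional posteriors]\label{cor:frac}
Let $\alpha\in(0,1]$. If $\sup_\theta P_0(p_0/p_\theta)\le V$ and $\Pi(B(\eps))\ge e^{-n\alpha\eps^2}$, then
\[
E_0K(p_0,\hat p_{n-1,\alpha})\le\sqrt{8V/\alpha}\;\eps .
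\]
\end{corollary}

This bound stays finite as $\alpha\to1$. For the posterior mean, it is smaller than the order $\eps^2/(1-\alpha)$ obtained by \citet{LTCR23} as soon as $1-\alpha\ll\eps$.

\subsection{Examples}

\begin{example}[Bounded link functions]
Let $\Psi:\mathbb R\to[b,1/b]$ be Lipschitz, with $b>0$. Consider the densities $p_w=\Psi(w)/\int\Psi(w)$ on a unit cube, and let $p_0=p_{w_0}$. All of them take values in $[b^2,b^{-2}]$, and
\[
K(p_0,p_w)\le\int(p_0-p_w)^2/p_w\lesssim\|w-w_0\|_2^2 .
\]
Let $W$ be any random function with $P(\|W-w_0\|_2\le\eps_n)\ge e^{-n\eps_n^2}$. By Corollary \ref{cor:rate}, the prior induced by $W$ satisfies $R_{n-1}\lesssim\eps_n$. Thus any $L^2$ small ball estimate, for instance for a heavy-tailed or deep prior, yields a rate for the ordinary posterior mean. The same holds in random design binary regression with a Lipschitz link taking values in $[b,1-b]$.
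\end{example}

In the Gaussian white noise model $dY(t)=f(t)\,dt+n^{-1/2}dB_t$, $t\in[0,1]$, the fractional likelihood can be used directly. Here $Z_n$ is again the marginal likelihood ratio and $D_n=-E_0\log Z_n$.

\begin{proposition}[Gaussian white noise]\label{prop:gwn}
Let $\Pi$ be any prior on $\{f\in L^2[0,1]:\|f-f_0\|_2\le\rho\}$. Then \eqref{eq:intro} holds for all $\alpha<1$. In particular, if $\Pi(\|f-f_0\|_2\le\eps)\ge e^{-n\eps^2}$, the posterior mean satisfies $E_0\|\hat f-f_0\|_2^2\le\sqrt3\,\rho\,\eps$.
\end{proposition}

\section{Inconsistency of the Bayes Density Estimator}\label{sec:counter}

In this section and the next, the sample space is $[0,1]$ and $p_0\equiv1$. We first show that a modification of any prior without an atom at the truth is inconsistent.

\begin{theorem}[Failure of consistency]\label{thm:counter}
Let $\Pi_0$ be any prior with $\Pi_0(\theta:p_\theta=p_0\text{ a.e.})=0$. For each of the following statements there are a discrete prior $\Pi_1$ and $c\in[1/2,1)$ such that the statement holds for $\Pi=c\Pi_0+(1-c)\Pi_1$.
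\begin{itemize}
\item[(a)] $\Pi_1$ is carried by densities with $0<p\le2$, and
\[
\limsup_{n\to\infty}P_0\big(\|\hat p_n-p_0\|_1\ge1/2\big)\ge1/8,\qquad\limsup_{n\to\infty}R_n=\infty .
\]
\item[(b)] $\Pi_1$ is carried by densities with $1/2\le p\le3/2$, and $\limsup_n\|\hat p_n-p_0\|_1\ge1/8$ almost surely.
\end{itemize}
\end{theorem}

Since $\Pi\ge\Pi_0/2$, the prior $\Pi$ inherits the KL support and the prior mass rate of $\Pi_0$. For example, $\Pi_0$ may be a smooth prior on a regular parametric family containing $p_0$. Part (a) then answers Barron's first question in the negative, and excludes convergence in probability as well. Part (b) answers the second.

The prior $\Pi_1$ is a mixture of \emph{blocks}. A block consists of $M$ densities, each of which is small on its own set, and these sets are independent under $P_0$. For moderate $n$ many members of the block fit the data, and their average is close to $p_0$. In (a) the sets are nearly holes. Each observation then eliminates half of the remaining members, and at $n\approx\log_2M$ a single one is left with positive probability. The resulting error lasts for only a few observations, so the cumulative risk does not detect it. In (b) a single member dominates at a random time, which is unlikely to equal any given $n$.

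\begin{remark}\label{rem:post}
In (b), take $\Pi_0$ to be carried by densities with values in $[1/2,3/2]$ and to have $p_0$ in its KL support. Then $R_n\to0$ by Corollary \ref{cor:cons}, although $\hat p_n$ is almost surely inconsistent. The proof also shows that, along a subsequence, the posterior concentrates in probability on densities at $L^1$-distance $1/2$ from $p_0$. Corollary \ref{cor:cons} therefore cannot be deduced from posterior consistency.
\end{remark}

Uniform integrability in Corollary \ref{cor:cons}(ii) cannot be relaxed to boundedness in $L^1(P_0)$.

\begin{proposition}\label{prop:boundedKL}
There is a prior with $p_0$ in its KL support such that $\sup_\theta K(p_0,p_\theta)\le2$ and $\limsup_nR_n\ge1/8$.
\end{proposition}

Together with Corollary \ref{cor:cons}, these examples determine which moment conditions give a positive answer.

\begin{corollary}[Exact moment conditions]\label{cor:iff}
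Let $\varphi:[0,\infty]\to[0,\infty]$ be nondecreasing and finite on $[0,\infty)$. Consider all priors that have $p_0$ in their KL support and satisfy $\sup_\theta P_0\,\varphi(p_0/p_\theta)<\infty$.
\begin{itemize}
\item[(i)] $E_0h^2(p_0,\hat p_n)\to0$ for all of them if and only if $\varphi(y)\to\infty$ as $y\to\infty$.
\item[(ii)] $R_n\to0$ for all of them if and only if $\varphi(y)/\log y\to\infty$ as $y\to\infty$.
\end{itemize}
\end{corollary}

\section{Optimality of the Rates}\label{sec:lower}

The exponent in Corollary \ref{cor:rate} is at most $1/2$, whereas a monotone sequence of risks would satisfy $R_{n-1}\le D_n/n$. The next result shows that this loss is real, for every $s$ and every polynomial prior mass rate.

\begin{theorem}[Lower bounds]\label{thm:lower}
Let $\gamma\in(0,1/2)$ and $\eps_n=n^{-\gamma}$. For each of the following statements there is a prior, not depending on $n$, that satisfies the statement and has $\Pi(B(\eps_n))\ge e^{-2n\eps_n^2}$ for all large $n$.
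\begin{itemize}
\item[(i)] All densities satisfy $1/2\le p_\theta\le3/2$, and $\limsup_n\eps_n^{-1}E_0h^2(p_0,\hat p_n)>0$.
\item[(ii)] For a given $s\in(0,1]$, all densities satisfy $P_0(p_0/p_\theta)^s\le2$, and for some $c>0$,
\[
\limsup_{n\to\infty}P_0\Big(h^2(p_0,\hat p_n)\ge c\,\eps_n^{2s/(1+s)}\Big)\ge1/48 .
\]
\end{itemize}
\end{theorem}

For the prior in (i), the average risk is $O(\eps_n^2)$ by \eqref{eq:cesaro}. The individual risk is $O(\eps_n)$ by Corollary \ref{cor:rate}, and is of exactly this order along a subsequence. So the square root is the exact answer, for bounded models and polynomial rates, to the question of what a cumulative risk bound implies about the individual risk of a Bayes rule. It also follows that averaging over sample sizes can improve the risk by a power of $n$ under the same prior.

Part (i) is a statement about the expected loss. We do not determine the optimal rate in probability for bounded densities, or the exact order of the worst individual risk when $D_n$ is logarithmic in $n$.

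\appendix
\section{Proofs of Main Results}\label{app:main}

\subsection{Risk Bounds}

The following lemma is the main step. We state it for general weights in order to cover fractional posteriors.

\begin{lemma}\label{lem:key}
Let $g_\theta\ge0$ be jointly measurable with $P_0g_\theta\le1$. Put $Z_m=\int\prod_{i\le m}g_\theta(X_i)\,d\Pi(\theta)$, and suppose that $D=-E_0\log Z_n<\infty$. Let $\av\cdot_m$ denote integration against $Z_m^{-1}\prod_{i\le m}g_\theta(X_i)\,d\Pi(\theta)$. For $\tau>0$ define
\[
\hat g(x)=\av{g_\theta(x)}_{n-1},\qquad u(x)=\Av{\frac{g_\theta(x)}{g_\theta(x)+\tau}}_{n-1}.
\]
Then $E_0P_0[u/\hat g]\le1+D/(n\tau)$.
\end{lemma}

\begin{proof}
Since $D<\infty$ and $E_0Z_m\le1$, almost surely $0<Z_m<\infty$ for all $m\le n$. In particular $\hat g(X_n)=Z_n/Z_{n-1}\in(0,\infty)$. Following \eqref{eq:temper}, let
\[
Z_n^\tau=\int\prod_{i=1}^n\frac{g_\theta(X_i)+\tau}{1+\tau}\,d\Pi(\theta).
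\]
Then $E_0Z_n^\tau\le1$, and so $E_0\log Z_n^\tau\le0$. Restrict the integral to those $\theta$ for which all $g_\theta(X_i)$ are positive. Jensen's inequality gives
\[
\log\frac{Z_n^\tau}{Z_n}\ge\log\Av{\prod_{i=1}^n\frac{1+\tau/g_\theta(X_i)}{1+\tau}}_n\ge\sum_{i=1}^n\Av{\log\Big(1+\frac{\tau}{g_\theta(X_i)}\Big)}_n-n\tau .
\]
The terms of the sum are nonnegative, and by symmetry they have the same expectation. Hence
\begin{equation}\label{eq:onestep}
E_0\Av{\log\Big(1+\frac{\tau}{g_\theta(X_n)}\Big)}_n\le\frac Dn+\tau .
\end{equation}
We now remove $X_n$ from the posterior. For $\psi\ge0$ we have $\av\psi_n=\av{g_\theta(X_n)\psi}_{n-1}/\hat g(X_n)$, with $0\cdot\infty=0$. The inequality $\log(1+y)\ge y/(1+y)$ gives $g\log(1+\tau/g)\ge\tau g/(g+\tau)$ for all $g\ge0$. So the left side of \eqref{eq:onestep} is at least $\tau E_0[u(X_n)/\hat g(X_n)]$. The functions $u$ and $\hat g$ depend only on $X_1,\dots,X_{n-1}$, and therefore this equals $\tau E_0P_0[u/\hat g]$. Dividing by $\tau$ finishes the proof.
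\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the setting of Lemma \ref{lem:key}, $0<u\le1$ wherever $\hat g>0$. By $\log y\le y-1$ and Jensen's inequality,
\[
-\log\hat g=\log\frac u{\hat g}-\log u\le\frac u{\hat g}-1+\Av{\log\Big(1+\frac\tau{g_\theta}\Big)}_{n-1}.
\]
Integrating and applying the lemma gives
\begin{equation}\label{eq:general}
E_0P_0[-\log\hat g]\le\frac D{n\tau}+E_0\Av{P_0\log\Big(1+\frac\tau{g_\theta}\Big)}_{n-1}.
\end{equation}
Take $g_\theta=r_\theta$. Then $D=D_n$ and $\hat g=\hat p_{n-1}/p_0$, so \eqref{eq:general} is \eqref{eq:KL}.

For \eqref{eq:H}, the arithmetic--geometric mean inequality gives $u/\hat g+2\sqrt{\hat g}\ge3u^{1/3}\ge3u$. Thus
\[
2-2\sqrt{\hat g}\le\frac u{\hat g}-1+3(1-u).
\]
The $P_0$-integral of the left side is $h^2(p_0,\hat p_{n-1})$, and $1-u=\av{\tau/(r_\theta+\tau)}_{n-1}$. Apply the lemma again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cons}]
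By \eqref{eq:cesaro}, $D_n<\infty$ and $D_n/n\to0$. Let $y=p_0/p_\theta$, $\tau\le1$ and $T\ge2$. Then
\[
\frac{\tau y}{\tau y+1}\le\tau T+1\{y>T\},\qquad\log(1+\tau y)\le\tau T+2\log y\;1\{y>T\},
\]
where the first left side is read as $1$ if $y=\infty$. Insert these bounds in \eqref{eq:H} and \eqref{eq:KL}. Let $n\to\infty$, then $\tau\to0$, and finally $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
We may assume $D_n<\infty$. Since $\log(1+z)\le z^s/s$ for $z\ge0$, \eqref{eq:KL} gives $R_{n-1}\le D_n/(n\tau)+V\tau^s/s$. Choose $\tau=(D_n/n)^{1/(1+s)}$, or let $\tau\to0$ if $D_n=0$. The last claim follows from \eqref{eq:cesaro}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:frac}]
Apply \eqref{eq:general} with $g_\theta=r_\theta^\alpha$. By Jensen's inequality, $P_0g_\theta\le1$ and $\hat g\le(\hat p_{n-1,\alpha}/p_0)^\alpha$. Also $V\ge1$, so that $P_0[1/g_\theta]\le V^\alpha\le V$. Lemma \ref{lem:cesaro} gives $D\le2n\alpha\eps^2$. Therefore
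\[
\alpha\,E_0K(p_0,\hat p_{n-1,\alpha})\le2\alpha\eps^2/\tau+\tau V .
\]
Take $\tau=\eps\sqrt{2\alpha/V}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:gwn}]
Write $\Delta=f-f_0$, with coordinates $\Delta_k$ in an orthonormal basis. Under $P_0$ the log-likelihood ratio is $\Lambda=\sqrt n\,W(\Delta)-n\|\Delta\|_2^2/2$, where $W(\Delta)=\sum_k\Delta_k\xi_k$ and the $\xi_k$ are independent standard normal variables. The normalised fractional likelihood ratio $\exp\{\alpha\Lambda+n\alpha(1-\alpha)\|\Delta\|_2^2/2\}$ has expectation one for every real $\alpha$. Applying Jensen's inequality twice, as in Lemma \ref{lem:key},
\begin{equation}\label{eq:gwn}
-(1-\alpha)E_0\av\Lambda_n+\tfrac12n\alpha(1-\alpha)E_0\av{\|\Delta\|_2^2}_n\le D_n .
\end{equation}
Gaussian integration by parts gives $E_0[\xi_k\av{\Delta_k}_n]=\sqrt n\,E_0[\av{\Delta_k^2}_n-\av{\Delta_k}_n^2]$. These identities may be summed over $k$. Indeed, $\|\Delta\|_2\le\rho$ implies that $e^\Lambda/Z_n$ is bounded in $L^2(P_0)$ uniformly in $f$, so that $E_0\av{|\sum_{k>J}\Delta_k\xi_k|}_n\to0$ as $J\to\infty$, by Cauchy--Schwarz and dominated convergence. We obtain
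\[
E_0\av\Lambda_n=\tfrac n2E_0\av{\|\Delta\|_2^2}_n-nE_0\|\hat f-f_0\|_2^2 .
\]
Substituting in \eqref{eq:gwn} gives $n(1-\alpha)E_0\|\hat f-f_0\|_2^2\le D_n+n(1-\alpha)^2\rho^2/2$, which is \eqref{eq:intro}. Optimising over $\alpha<1$ gives the bound $\rho\sqrt{2D_n/n}$. Finally, the proof of Lemma \ref{lem:cesaro} gives $D_n\le n\eps^2/2+n\eps^2$.
\end{proof}

\subsection{Counterexamples}\label{app:counter}

\noindent\emph{Blocks.} Fix measurable functions $U_1,U_2,\dots$ on $[0,1]$ that are independent and uniformly distributed under Lebesgue measure. Let $a,d\in(0,1/2]$. An \emph{$(a,d)$-block of size $M$} is the uniform distribution on the densities
\[
q_j=d\,1_{A_j}+\frac{1-ad}{1-a}\,1_{A_j^c},\qquad A_j=\{U_j\le a\},
\]
where $j$ ranges over a set of $M$ indices. Different blocks always use disjoint sets of indices. Note that $0<q_j\le2$, and that $q_j$ takes the values $1/2$ and $3/2$ when $a=d=1/2$. Put
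\[
L_j(n)=\prod_{i\le n}q_j(X_i),\qquad S_n=\frac1M\sum_jL_j(n).
\]
Under $P_0$ the processes $L_j$ are independent nonnegative martingales with mean one, over all indices of all blocks.

Within a block, $\int_{A_j}q_j=ad$ and $\int_{A_j}q_l=a$ for $l\ne j$. Suppose that the posterior gives weight $\pi$ to $q_j$, and weight $\pi'$ to all components of the prior outside the block. Then $\hat P_n(A_j)=\int_{A_j}\hat p_n$ satisfies
\begin{equation}\label{eq:mass}
\hat P_n(A_j)\le ad+1-\pi\qquad\text{and}\qquad\hat P_n(A_j)\le a\{1-\pi(1-d)\}+\pi' .
\end{equation}

\medskip
\noindent\emph{Combining blocks.} Every prior below is proportional to $\Pi_0+\sum_{k\ge1}w_k\Pi^{(k)}$, where $\Pi^{(k)}$ is a block, $w_1=1/2$ and $0<w_{k+1}\le w_k/2$. After normalisation $\Pi_0$ has weight at least $1/2$. The normalisation does not affect the posterior, and we ignore it. At stage $k$ we choose an integer $n_k>n_{k-1}$, then the block $\Pi^{(k)}$, and then $w_{k+1}$. The marginal likelihood ratio splits as
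\[
Z_n^-+w_kS_n+Z_n^+ .
\]
Here $Z_n^-$ comes from $\Pi_0$ and the earlier blocks, $S_n$ from block $k$, and $Z_n^+$ from the later blocks. Whatever is chosen later, $Z_n^+$ is a nonnegative martingale with mean at most $2w_{k+1}$. We use two schemes.

\emph{Scheme I.} Here $\Pi_0$ is as in Theorem \ref{thm:counter}. By Lemma \ref{lem:singular}, $Z_n^-\to0$ almost surely. Choose $n_k$ so large that $P_0(\sup_{n\ge n_k}Z_n^->w_k/k)\le k^{-2}$, and put $w_{k+1}=w_k/(2k^3)$. The maximal inequality for nonnegative martingales gives
\begin{equation}\label{eq:I}
P_0\Big(\sup_{n\ge n_k}(Z_n^-+Z_n^+)>2w_k/k\Big)\le2k^{-2}.
\end{equation}

\emph{Scheme II.} Here $\eps_n=n^{-\gamma}$ and $\Pi_0$ is the prior $\Pi_*$ of Lemma \ref{lem:base}. The earlier blocks consist of finitely many densities different from $p_0$, and $E_0L_j(n)^{1/2}$ decays geometrically for each of them. Hence $E_0(Z_n^-)^{1/2}\le C_ke^{-n\eps_n^2/8}$ for all $n$. By Markov's inequality, $P_0(Z_n^->w_ke^{-n\eps_n^2/8})\le n^{-2}$ for all large $n$. Let $n_k$ be any such $n$, and put $w_{k+1}=w_ke^{-n\eps_n^2/8}/(2n^2)$ for this $n$. Then
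\begin{equation}\label{eq:II}
P_0\big(Z_n^-+Z_n^+>2w_ke^{-n\eps_n^2/8}\big)\le2n^{-2},\qquad n=n_k .
\end{equation}
The resulting prior satisfies $\Pi(B(\eps_n))\ge e^{-2n\eps_n^2}$ for all large $n$.

In both schemes $n_k$ can be taken as large as we wish, and from any prescribed infinite set of integers.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(a) Use Scheme I. With $n=n_k\ge2$, let $\Pi^{(k)}$ be the block of Lemma \ref{lem:hard} for $a=1/2$ and $d=n^{-2}$. By that lemma and \eqref{eq:I}, with probability at least $1/8-2k^{-2}$ there is an index $j$ whose posterior weight $\pi$ satisfies
\[
1-\pi\le\frac{8nad\,w_k+2w_k/k}{w_k/2}=\frac8n+\frac4k .
\]
By \eqref{eq:mass}, on this event $\hat P_n(A_j)\le\delta_k$ for a deterministic sequence $\delta_k\to0$, while $P_0(A_j)=1/2$. Hence $\|\hat p_n-p_0\|_1\ge1-2\delta_k$. The data processing inequality and $(1-a)\log(1-a)\ge-a$ give, for any set $A$ with $P_0(A)=a$,
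\begin{equation}\label{eq:dp}
K(p_0,\hat p_n)\ge a\log\frac a{\hat P_n(A)}-a .
\end{equation}
So $K(p_0,\hat p_n)\ge\frac12\log\frac1{2\delta_k}-\frac12$ on the same event, and $R_{n_k}\to\infty$.

(b) Use Scheme I, and let $\Pi^{(k)}$ be a $(1/2,1/2)$-block of size $M=2^{n_k}$. For $j$ in this block let $T_j=\inf\{n:L_j(n)\ge M\}$. Each factor of $L_j$ is at most $3/2$, so $T_j\ge n_k$ and the martingale stopped at $T_j$ is bounded by $3M/2$. Since $L_j(n)\to0$ almost surely, optional stopping gives $P_0(T_j<\infty)\ge2/(3M)$. By independence and the maximal inequality, the event
\[
E_k=\Big\{\min_jT_j<\infty,\ \sup_nS_n\le4\Big\}
\]
has probability at least $1-e^{-2/3}-1/4>1/5$. The events $E_k$ are independent, because the blocks use disjoint indices. By the two Borel--Cantelli lemmas, almost surely infinitely many $E_k$ occur, while the event in \eqref{eq:I} occurs only finitely often.

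Take $k$ such that $E_k$ occurs and the event in \eqref{eq:I} does not. Let $j$ minimise $T_j$, and put $n=T_j$. Then $L_j(n)/M\ge1$, so in \eqref{eq:mass} we have $\pi\ge1/(4+2/k)$ and $\pi'\le2/k$. Thus
\[
\|\hat p_n-p_0\|_1\ge2\{1/2-\hat P_n(A_j)\}\ge\pi/2-2\pi'\ge\frac1{8+4/k}-\frac4k ,
\]
and the right side tends to $1/8$.

For the claim in Remark \ref{rem:post}, note that $\mathrm{Var}_0(S_{n_k})\le(5/4)^{n_k}/M\to0$. So $S_{n_k}\to1$ in probability, and by \eqref{eq:I} the posterior weight of block $k$ at time $n_k$ tends to one in probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:boundedKL}]
Use Scheme II with $\gamma=1/4$. With $n=n_k$ large, let $\Pi^{(k)}$ be the block of Lemma \ref{lem:hard} for $a=1/\log n$ and $d=n^{-2}$. Its members satisfy $K(p_0,q_j)\le a\log(1/d)=2$. The densities charged by $\Pi_*$ are at least $1/2$, so they satisfy the same bound. By Lemma \ref{lem:hard}, \eqref{eq:II} and \eqref{eq:mass}, with probability at least $1/8-2n^{-2}$ there is $j$ with
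\[
\hat P_n(A_j)\le ad+16nad+4e^{-n\eps_n^2/8}\le18a/n .
\]
On this event \eqref{eq:dp} gives $K(p_0,\hat p_n)\ge\{\log(n/18)-1\}/\log n$, and the right side tends to one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:iff}]
Let $y=p_0/p_\theta$ and $V=\sup_\theta P_0\varphi(y)$. For large $T$,
\[
P_0(y>T)\le\frac V{\varphi(T)},\qquad P_0[\log y\;1\{y>T\}]\le V\sup_{T<z<\infty}\frac{\log z}{\varphi(z)} ,
\]
provided that $\varphi$ is unbounded, in which case $y<\infty$ almost surely. So sufficiency in (i) and (ii) follows from Corollary \ref{cor:cons}.

If $\varphi$ is bounded on $[0,\infty)$, take the prior of Theorem \ref{thm:counter}(a) with $\Pi_0=\Pi_*$. Its densities are positive, so it satisfies the moment condition. This proves necessity in (i).

If $\liminf_{y\to\infty}\varphi(y)/\log y<\infty$, then by monotonicity there is $C$ with $\varphi(n^2)\le C\log n$ for infinitely many integers $n$. Choose the $n_k$ in the proof of Proposition \ref{prop:boundedKL} among them. The block densities then satisfy $P_0\varphi(1/q_j)\le C+\varphi(1)$, and the others have moment at most $\varphi(2)$. This proves necessity in (ii).
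\end{proof}

\subsection{Lower Bounds}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Use Scheme II. With $n=n_k$, let $\Pi^{(k)}$ be the block of Lemma \ref{lem:soft} with the parameters
\[
\text{(i)}\quad a=d=\tfrac12,\ \ t=\frac{\eps_n}{\sqrt{48}};\qquad\qquad\text{(ii)}\quad d=(3\eps_n^2)^{1/(1+s)},\ \ a=d^s,\ \ t=\tfrac1{24}.
\]
Since $\eps_n\to0$ and $n\eps_n^2=n^{1-2\gamma}\to\infty$, the conditions of that lemma hold when $n_k$ is large. In case (i) all densities take values in $[1/2,3/2]$. In case (ii), $P_0q_j^{-s}\le ad^{-s}+1=2$, and the densities charged by $\Pi_*$ satisfy the same bound.

In both cases $12t^2ad=\eps_n^2/16$. By Lemma \ref{lem:soft} and \eqref{eq:II}, with probability at least $t/2-2n^{-2}$ there is $j$ such that
\[
\frac{L_j(n)}M\ge\frac{S_n}5\qquad\text{and}\qquad\frac{Z_n^-+Z_n^+}{w_kL_j(n)/M}\le2(n+1)e^{-n\eps_n^2/16}.
\]
The last bound is at most $a/60$ for large $n$. So $\pi\ge1/6$ and $\pi'\le a/60$ in \eqref{eq:mass}, and
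\[
\hat P_n(A_j)\le a\Big(1-\frac1{12}\Big)+\frac a{60}=\frac{14}{15}\,a .
\]
By the Cauchy--Schwarz inequality, on this event
\[
h^2(p_0,\hat p_n)\ge\Big(\sqrt{P_0(A_j)}-\sqrt{\hat P_n(A_j)}\Big)^2\ge\frac a{900}.
\]
In case (i), $a=1/2$ and the probability of the event is at least a constant multiple of $\eps_n$. In case (ii), $a=(3\eps_n^2)^{s/(1+s)}$ and the probability is at least $1/48-2n^{-2}$.
\end{proof}

\section{Ancillary Results}\label{app:anc}

\subsection{Marginal Likelihoods}

The first two lemmas are well known, and we include their short proofs. The case $\alpha=1$ of the first is \eqref{eq:cesaro}.

\begin{lemma}\label{lem:cesaro}
For $\alpha\in(0,1]$ and $\eps>0$,
\[
-E_0\log\int\prod_{i=1}^nr_\theta(X_i)^\alpha\,d\Pi(\theta)\le n\alpha\eps^2-\log\Pi(B(\eps)).
\]
\end{lemma}

\begin{proof}
Assume $\Pi(B(\eps))>0$, and let $\bar\Pi$ be $\Pi$ conditioned on $B(\eps)$. By Jensen's inequality, the logarithm of the integral is at least $\log\Pi(B(\eps))+\alpha\sum_i\int\log r_\theta(X_i)\,d\bar\Pi(\theta)$. Take expectations. Fubini's theorem applies because $P_0|\log r_\theta|\le\eps^2+2$ on $B(\eps)$.
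\end{proof}

\begin{lemma}\label{lem:singular}
Let $p_0\equiv1$, and let $\nu$ be a finite measure on densities on $[0,1]$ that gives no mass to $p_0$. Then $\int\prod_{i\le n}p_\theta(X_i)\,d\nu(\theta)\to0$ almost surely under $P_0$.
\end{lemma}

\begin{proof}
Consider the set of sequences whose empirical distribution functions converge to the uniform one. It has probability one under $P_0^\infty$, and probability zero under $P_\theta^\infty$ whenever $p_\theta\ne p_0$. So $\int P_\theta^\infty\,d\nu(\theta)$ and $P_0^\infty$ are mutually singular. The stated martingale is the density of the first measure with respect to the second on the first $n$ coordinates. Its limit is the density of the absolutely continuous part, which is zero.
\end{proof}

\begin{lemma}\label{lem:base}
Let $p_0\equiv1$, $\gamma\in(0,1/2)$ and $\eps_n=n^{-\gamma}$. There is a discrete prior $\Pi_*$ on densities with values in $[1/2,3/2]$, giving no mass to $p_0$, with the following properties. For large $n$, $\Pi_*(B(\eps_n))\ge2e^{-2n\eps_n^2}$. Its marginal likelihood ratio satisfies $E_0Z_n^{1/2}\le Ce^{-n\eps_n^2/8}$ for all $n$.
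\end{lemma}

\begin{proof}
For each $m$ with $\eps_m\le1/2$, let $f_m$ equal $1+\eps_m$ on $[0,1/2]$ and $1-\eps_m$ on $(1/2,1]$. Give it weight proportional to $m^{-4}e^{-m\eps_m^2}$. The first claim follows from $K(p_0,f_n)=-\frac12\log(1-\eps_n^2)\le\eps_n^2$. For the second, $\int\sqrt{f_m}\le1-\eps_m^2/8$, and the square root is subadditive. Hence
\[
E_0Z_n^{1/2}\lesssim\sum_mm^{-2}\exp\{-m\eps_m^2/2-n\eps_m^2/8\}.
\]
Now use $m\eps_m^2\ge n\eps_n^2$ for $m\ge n$, and $\eps_m\ge\eps_n$ for $m\le n$.
\end{proof}

\subsection{Condensation Within a Block}

We use the notation of Appendix \ref{app:counter}, fix $n$, and write $L_j=L_j(n)$. Let $N_j$ be the number of $i\le n$ with $X_i\in A_j$. Let $b_0$ and $b_1$ be the probability mass functions of the binomial distributions with parameters $(n,a)$ and $(n,ad)$. Under $P_0$ the $N_j$ are independent with law $b_0$, and
\begin{equation}\label{eq:binom}
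L_j=\frac{b_1(N_j)}{b_0(N_j)},\qquad E_0\big[L_j1\{N_j>m\}\big]=\sum_{i>m}b_1(i).
\end{equation}

\begin{lemma}\label{lem:hard}
Suppose that $(1-a)^n\le1/2$ and $nad\le1/4$. Consider an $(a,d)$-block of size $M=\lceil(1-a)^{-n}\rceil$. With probability at least $1/8$ there is $j$ such that
\[
\frac{L_j}M\ge\frac12\qquad\text{and}\qquad\frac1M\sum_{l\ne j}L_l\le8nad .
\]
\end{lemma}

\begin{proof}
Put $z=(1-a)^n$, so that $1\le Mz\le3/2$ and $M-1\le1/z$. The probability that exactly one index has $N_j=0$ is $Mz(1-z)^{M-1}\ge(1-z)^{1/z}\ge1/4$. For this index, $L_j/M=(1-ad)^n/(Mz)\ge1/2$. By \eqref{eq:binom}, the variable $M^{-1}\sum_lL_l1\{N_l>0\}$ has mean $1-(1-ad)^n\le nad$. It therefore exceeds $8nad$ with probability at most $1/8$.
\end{proof}

\begin{lemma}\label{lem:soft}
Let $0<t\le1/24$, and suppose that $tnad\ge1$ and $e^{-na/18}\le t$. There is $M$ such that, in an $(a,d)$-block of size $M$, with probability at least $t/2$ there is $j$ with
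\[
\frac{L_j}M\ge\frac{S_n}5\qquad\text{and}\qquad\frac{L_j}M\ge\frac{e^{-12t^2nad}}{n+1}.
\]
\end{lemma}

\begin{proof}
Put $v=ad\le1/4$ and $m=\lceil(1+2t)nv\rceil$. Then $m\le(1+3t)nv\le2na/3$. For $i\ge m$ and $1\le i'\le m$,
\[
\frac{b_1(i+1)}{b_1(i)}=\frac{(n-i)v}{(i+1)(1-v)}\le\frac1{1+2t},\qquad\frac{b_0(i'-1)}{b_0(i')}=\frac{i'(1-a)}{(n-i'+1)a}\le\frac23 .
\]
Summing the geometric series gives
\begin{equation}\label{eq:tails}
\sum_{i>m}b_1(i)\le\frac{b_1(m)}{2t},\qquad\sum_{i\le m}b_0(i)\le3b_0(m).
\end{equation}
Chernoff's bound gives $b_0(m)\le e^{-na/18}\le t$. Hence $M=\lceil t/b_0(m)\rceil$ satisfies $t\le Mb_0(m)\le2t$.

Write $\ell=b_1(m)/b_0(m)$, and consider the disjoint events
\[
E_j=\Big\{N_j=m,\quad N_l>m\text{ for all }l\ne j,\quad\sum_{l\ne j}L_l1\{N_l>m\}\le4\ell\Big\}.
\]
By \eqref{eq:tails}, the second requirement fails with probability at most $3Mb_0(m)\le6t\le1/4$. By \eqref{eq:binom} and \eqref{eq:tails}, the sum in the third has mean at most $Mb_0(m)\ell/(2t)\le\ell$. So the third also fails with probability at most $1/4$. Both are independent of $N_j$, and therefore $P_0(\bigcup_jE_j)\ge Mb_0(m)/2\ge t/2$.

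On $E_j$ we have $L_j=\ell\ge MS_n/5$, and $L_j/M=b_1(m)/(Mb_0(m))\ge b_1(m)$. The method of types \citep[Theorem 11.1.4, with the $n+1$ types of a binary alphabet]{CT06} gives $b_1(m)\ge(n+1)^{-1}e^{-n\kappa}$, where $\kappa$ is the KL divergence of the Bernoulli law with mean $m/n$ from that with mean $v$. Bounding it by the $\chi^2$-divergence,
\[
\kappa\le\frac{(m/n-v)^2}{v(1-v)}\le12t^2v .\qedhere
\]
\end{proof}

\end{document}
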